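\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\eqd}{\stackrel{d}{=}}
\def\P{\mathbb{P}}

\begin{document}

\title{Colored loop-erased random walk as a rearranged birthday problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erase the loops of a sequence of independent uniform elements of
$[N]=\{1,\ldots,N\}$, started at $N$ and stopped in $[k]$, and change the
color of the path after each erasure. Alappattu and Pitman showed that the
length of the resulting path has a conditioned birthday distribution, and
that given the length, the color changes are independent, with probability
$1/(k+i+1)$ at the $i$th vertex. We give a short bijective proof of their
theorem. Write down the terms that survive, and then the erased terms in
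reverse order. This does not change the distribution of the sequence. It
turns the length into the time of a first repeat, and the color changes into
the records of a uniform random ordering. The same rearrangement describes
the colored path at a fixed time.
\end{abstract}

\section{Introduction}

The {\it loop-erasure} of a sequence $X_0,X_1,\ldots$ is a path built by
reading the terms in order, beginning with the one-point path $X_0$. A term
which is not on the current path is appended to it, adding one edge. A term
which is already on the path closes a {\it loop}, and the path is cut back so
that it ends at that value. In particular, a step with $X_n=X_{n-1}$ closes a
loop. The {\it length} of a path is its number of edges.

Alappattu and Pitman \cite{AP} introduced the following coloring. Each edge
receives the current color when it is added, and each loop replaces the
current color by one not used before.

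Let $1\le k\le N-1$, let $X_0=N$, and let $X_1,X_2,\ldots$ be independent and
uniform on $[N]=\{1,\ldots,N\}$. Write $\zeta$ for the first $n$ with
$X_n\in[k]$. Write $R_N$ for the first $n$ with
$X_n\in\{X_0,\ldots,X_{n-1}\}$, the waiting time of the birthday problem. Put
$(a)_b=a(a-1)\cdots(a-b+1)$, with $(a)_0=1$, and let $\eqd$ denote equality
in distribution. Our purpose is to give a simpler proof of the main result of
\cite{AP}.

\begin{Theorem}[Alappattu and Pitman]\label{main}
The length $\lambda=\lambda_{N,k}$ of the loop-erasure of
$X_0,\ldots,X_\zeta$ satisfies $\lambda\eqd(R_N-k\mid R_N>k)$. Explicitly,
\begin{equation}\label{length}
\P(\lambda=j)=\frac{(k+j)(N-k-1)_{j-1}}{N^j},\qquad 1\le j\le N-k.
\end{equation}
Let $B_i$ be the event that edges $i$ and $i+1$ of this path exist and have
different colors. Given $\lambda=j$, the events $B_1,\ldots,B_{j-1}$ are
independent, and $B_i$ has probability $1/(k+i+1)$.
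\end{Theorem}

Section \ref{prf} contains the whole proof, and relies on no outside result.
Section \ref{other} compares it with earlier arguments and adds an
alternative derivation by induction. Section \ref{fixed} treats the walk
stopped at a fixed time, and Section \ref{open} raises a further question.

\section{Proof of Theorem \ref{main}}\label{prf}

We write sequences as words, with $|u|$ for the number of letters of a word
$u$ and $\bar u$ for its reversal. Let $y_0,\ldots,y_{\lambda-1}$ and
$y_\lambda=X_\zeta$ be the letters which are put on the path and are never cut
off by time $\zeta$. Let $u_i$ be the block of erased letters, possibly empty,
between $y_i$ and $y_{i+1}$. Thus
\begin{equation}\label{old}
X=y_0\,u_0\,y_1\,u_1\cdots y_{\lambda-1}\,u_{\lambda-1}\;
X_\zeta X_{\zeta+1}\cdots .
\end{equation}
The block $u_i$ contains none of $y_0,\ldots,y_{i-1}$, since these would cut
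off $y_i$. If it is nonempty it ends with $y_i$, since the step to $y_{i+1}$
is taken from $y_i$. In that case its last letter closes a loop, so for
$1\le i<\lambda$ the event $B_i$ occurs exactly when $u_i$ is nonempty.

Now list the surviving letters first, and the erased letters backwards:
\begin{equation}\label{new}
X'=y_0\,y_1\cdots y_{\lambda-1}\;\bar u_{\lambda-1}\cdots\bar u_1\,\bar u_0\;
X_\zeta X_{\zeta+1}\cdots .
\end{equation}
For example, with $N=9$, $k=1$ and the erased blocks in parentheses,
$$
X=9\;4\;(3\;4)\;2\;5\;(7\;8\;5)\;3\;1\cdots
\qquad\text{becomes}\qquad
X'=9\;4\;2\;5\;3\;(5\;8\;7)\;(4\;3)\;1\cdots .
$$
For $i\ge0$ put $A_i=[k]\cup\{X'_0,\ldots,X'_{i-1}\}$.

\begin{Lemma}\label{read}
The rearranged sequence has the following properties.
\begin{itemize}
\item[(a)] $\lambda$ is the least $i$ with $X'_i\in A_i$.
\item[(b)] For $1\le i<\lambda$, the event $B_i$ occurs if and only if $X'_i$
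appears in $X'_\lambda X'_{\lambda+1}\cdots$ before every element of $A_i$.
\item[(c)] $X$ can be recovered from $X'$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $0\le i\le\lambda$, so that $A_i=[k]\cup\{y_0,\ldots,y_{i-1}\}$, and read
(\ref{new}) from position $i$. No letter of
$y_i\cdots y_{\lambda-1}\,\bar u_{\lambda-1}\cdots\bar u_i$ lies in $A_i$.
The next letter does, being either $X_\zeta$ or the first letter $y_h$ of a
nonempty $\bar u_h$ with $h<i$. Hence
$$
T_i:=\min\{t\ge i: X'_t\in A_i\}=\lambda+|u_i|+\cdots+|u_{\lambda-1}| .
$$
So $T_\lambda=\lambda$ and $T_i>i$ for $i<\lambda$, which is (a). Also
$|u_i|=T_i-T_{i+1}$, which gives (b). Finally, these facts determine $\lambda$
and the lengths of the blocks in (\ref{new}) from $X'$ alone, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $n$, the words $X_0\cdots X_n$ with $\zeta=n$ form a finite set of
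equally likely outcomes. The rearrangement maps this set into itself, so by
(c) it permutes the set. Later terms are untouched. Therefore $X'\eqd X$.

By (a), $\lambda$ is then the number of uniform draws needed to get a repeat
when $k+1$ distinct values, namely $1,\ldots,k$ and $N$, count as already
seen. The same description applies to $R_N-k$ given $R_N>k$. Formula
(\ref{length}) is the probability of $j-1$ new values followed by one of the
$k+j$ old ones.

Now condition on $\lambda=j$ and on $X'_0,\ldots,X'_{j-1}$. The remaining
terms are independent, with $X'_j$ uniform on $A_j$ and the others uniform on
$[N]$. By symmetry, the elements of $A_j$ first appear in
$X'_jX'_{j+1}\cdots$ in a uniformly random order. Such an order is obtained by
ordering $[k]$ at random and then inserting $X'_0,\ldots,X'_{j-1}$ one at a
time, in independent uniformly chosen places. There are $k+i+1$ places for
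$X'_i$, and by (b), $B_i$ is the event that it is put in front. So the $B_i$
are independent with probabilities $1/(k+i+1)$, whatever the values of
$X'_0,\ldots,X'_{j-1}$.
\end{proof}

\section{Other derivations}\label{other}

\subsection{Relation to earlier proofs}

The decomposition (\ref{old}) is standard. It underlies the formula for the
law of a loop-erased Markov chain as a product of Green's functions; see
Lawler \cite[\S3]{Law}, and Marchal \cite{Mar} for a determinantal form. The
proof in \cite{AP}, which is the closest earlier work, also starts from it.
That proof sums a geometric series for each block and counts the possible
paths. It then sums over all color patterns to obtain (\ref{length}), and
identifies the quotient as a product of Bernoulli laws. The Green's function
formula shortens the bookkeeping, but one still has to evaluate each factor,
count the paths, telescope the product and compare the answer with the
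birthday formula. The rearrangement (\ref{new}) replaces all of these
calculations, and shows why first repeats and records appear. We have not
found it in the literature.

Two other known methods give the length but not the colors. One computes the
distribution at each time of the Markov chain of lengths, and then averages
over $\zeta$; see \cite[\S3.1]{AP} and \cite[\S3]{AGMQ}. The other combines
Wilson's algorithm \cite{Wil} with the tree enumeration of Meir and Moon
\cite{MM}; see \cite[\S3.2]{AP}.

Section \ref{prf} draws on some classical ideas. Writing blocks in an order
that lets their boundaries be recovered from records is the device of Foata's
first fundamental transformation \cite[Chapter 10]{Lot}. Reading the letters
before the first repeat as a path occurs in the codings of trees by words of
Foata and Fuchs \cite{FF} and of Camarri and Pitman \cite{CP}. The insertion
argument is the usual proof of R\'enyi's theorem on the independence of
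records \cite{Ren}. The likeness between the laws of color changes and of
records was pointed out in \cite[\S4.2]{AP}.

\subsection{Adding the starting point to the target}

Theorem \ref{main} can also be proved by splitting off only the first block
of (\ref{old}). For a nonempty $A\subseteq[N]$, call the word of independent
uniform letters drawn before the first letter in $A$ an {\it $A$-run}. It
equals each word $w$ avoiding $A$ with probability $|A|/N^{|w|+1}$. Write the
$[k]$-run $X_1\cdots X_{\zeta-1}$ as $UV$ by cutting after its last letter
$N$, with $U$ empty if there is none. For any $u$ that avoids $[k]$ and is
empty or ends with $N$, and any $v$ that avoids $[k]\cup\{N\}$,
$$
\P(U=u,\,V=v)=\frac{k}{N^{|u|+|v|+1}}
=\frac{k}{(k+1)N^{|u|}}\cdot\frac{k+1}{N^{|v|+1}} .
$$
So $V$ is a $([k]\cup\{N\})$-run independent of $U$. The event $B_0$ that the
walk returns to its start, which is the event that $U$ is nonempty, has
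probability $1/(k+1)$.

With probability $(k+1)/N$ the word $V$ is empty, and $\lambda=1$. Otherwise,
given its first letter, $V$ is a walk from that letter up to its final step
into a target of size $k+1$. The endpoint of the final step and the labels of
the vertices affect neither length nor colors. Mark the quantities of this
shorter walk with tildes. Since $U$ is erased and $N$ does not recur,
$$
\lambda=\tilde\lambda+1,\qquad B_i=\tilde B_{i-1}\quad(i\ge1).
$$
For $i=1$ this holds because the first two edges differ in color exactly when
$V$ returns to its first letter. Thus
$$
\P(\lambda_{N,k}=1)=\frac{k+1}{N},\qquad
\P(\lambda_{N,k}=j)=\frac{N-k-1}{N}\,\P(\lambda_{N,k+1}=j-1)
\quad(2\le j\le N-k).
$$
Induction on $j$, for all $k$ at once, gives (\ref{length}). Since $B_0$ is
independent of $V$, the same induction shows that given $\lambda=j$, the
events $B_0,\ldots,B_{j-1}$ are independent with probabilities $1/(k+i+1)$.

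\section{The colored walk at a fixed time}\label{fixed}

Alappattu and Pitman \cite[\S5]{AP} ask for the distribution of the colors
when there is no target and the walk is stopped at a fixed time $n$. Lemma
\ref{read} gives a description that involves no loop-erasure.

\begin{Corollary}
Let $L$ be the length of the loop-erasure of $X_0,\ldots,X_n$, and let $S$ be
the set of $i$ with $1\le i<L$ for which edges $i$ and $i+1$ have different
colors. Let $L^*=\min(R_N-1,n)$. Let $S^*$ be the set of $i$ with
$1\le i<L^*$ for which the word $X_{i+1}\cdots X_n$ contains a letter from
$\{X_0,\ldots,X_i\}$, and the first such letter is $X_i$. Then
$(L,S)\eqd(L^*,S^*)$.
\end{Corollary}

\begin{proof}
Append a new letter $\partial$ to $X_0\cdots X_n$, which adds one edge to the
loop-erasure. Lemma \ref{read} is deterministic, and applies with
$\{\partial\}$ in place of $[k]$. By (c), the rearrangement permutes the $N^n$
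equally likely values of $X_0\cdots X_n\partial$. By (a) and (b), the pair
$(L,S)$ of a word is the pair $(L^*,S^*)$ of its rearrangement.
\end{proof}

\section{Open questions}\label{open}

Our argument uses the fact that the stopping time is unchanged when the terms
before it are reordered. Another rule proposed in \cite[\S5]{AP} stops the
walk when its loop-erasure first has a given length. That rule lacks this
property, and we do not treat it here. Is there a rearrangement that gives a
similar description of its colors?

\end{document}
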